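\documentclass[10pt,DIV=10]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{pf}{\noindent{\em Proof:} }{\hfill$\Box$\par\medskip}

\newcommand{\nil}{\mathsf{nil}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\flow}{\mathsf{flow}}
\newcommand{\front}{\mathsf{front}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\gap}{\mathsf{gap}}
\newcommand{\Le}{\mathsf{AtMost}}
\newcommand{\Pe}{\Phi_{\mathsf{entry}}}
\newcommand{\Ps}{\Phi_{\mathsf{safe}}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{A Short Proof of the Small Model Property for Spatial Families of
Linear Hybrid Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

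\begin{abstract}
Damm, Horbach and Sofronie-Stokkermans showed that safety properties with
exhaustive entry conditions can be verified for unbounded families of linear
hybrid automata by inspecting small families only. We give an elementary proof.
A counterexample can be shortened to a single flow, and this flow remains a
counterexample when all components not named in the violated formula are
deleted. Decidability, fixed parameter tractability and the results on
parametric systems then follow from one formula of real arithmetic. The argument
uses no locality theorems, needs no syntactic assumption on jumps or topology
updates, and gives an optimal bound on the number of components.
\end{abstract}

\section{Introduction}

A controller for cooperating vehicles has to be safe however many vehicles take
part, and although the neighbors of a vehicle change over time. Damm, Horbach
and Sofronie-Stokkermans \cite{DHS15,DHS16} model such systems as {\em spatial
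families of linear hybrid automata} (SFLHA): copies of one automaton which read
each other's variables through pointers. Their main result is a small model
property for safety properties $\Pe\to\Box\Ps$ with exhaustive entry conditions
\cite[Theorem~55]{DHS16}, together with the decidability and complexity results
that accompany it \cite[Theorems~56, 58--60]{DHS16}.

Their proof distinguishes four verification tasks, for entry states, flows, jumps
and topology updates. Parallel jumps are sequentialized, each task is presented
as a chain of local theory extensions, and small models are extracted from the
resulting sets of ground instances. In this paper we work directly with a
counterexample. Our contributions are the following:
\begin{itemize}
\item We observe that exhaustive entry conditions make the tasks for jumps and
topology updates redundant. Only single flows have to be examined
(Lemma~\ref{lem:flow}).
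\item We prove the small model property by deleting components from such a flow
(Lemma~\ref{lem:cut}, Theorem~\ref{thm:small}). The number of components left is
at most the number of index terms in one conjunct of $\Ps$. Unlike the bound
stated in \cite{DHS16}, it depends neither on the system nor on $\Pe$.
\item We derive the complexity bounds, including those for parametric verification
and synthesis (Theorems~\ref{thm:dec} and~\ref{thm:par}). Decoupling and
Assumptions~3 and~4 of \cite{DHS16} are not needed for any of this.
\item As a complement, we show that the same deletion argument decides whether
an entry condition is exhaustive (Theorem~\ref{thm:check}).
\end{itemize}

\subsection{Related work}

Exhaustive entry conditions were studied for single automata in \cite{DIS11}.
The induction in our Lemma~\ref{lem:flow} already occurs in the proof of
\cite[Theorem~16]{DHS16}; what we add is that it eliminates the two discrete
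tasks of that theorem. Replacing a flow by a straight line is a standard device
\cite{AHH96,DIS11}.

Restricting a model of universal sentences to a few witnesses is the classical
argument for the Bernays--Sch\"onfinkel class. It underlies the small model
theorems of \cite{PRZ01} for discrete systems and of \cite{JM12} for networks of
rectangular hybrid automata. Guarded pointer clauses come from \cite{MN05}, and
\cite{IJS08} shows that they define stably local extensions. The idea of
sending missing pointers to $\nil$ belongs to that line of work, where it serves
to complete partial models (cf.\ also \cite[Example~35]{DHS16}). We prove
the form of it that we need and apply it to whole trajectories. The later
papers \cite{PMS23,SM25} continue to rely on local theory extensions, and
concentrate on generating constraints on parameters.

\subsection{Paper Structure}

Section~\ref{sec:model} recalls the model. Section~\ref{sec:tasks} reduces safety
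to single flows, and Section~\ref{sec:reason} contains the lemma on deleting
components. The main results are proved in Section~\ref{sec:main} and summarized
in Section~\ref{sec:concl}.

\section{Spatial Families of Hybrid Automata}
\label{sec:model}

\subsection{The language}

Let $P$ be a finite set of {\em pointer fields} and $X$ a finite set of
{\em scalar fields}. {\em Index terms} are built from index variables and the
constant $\nil$ by applying pointer fields. When we speak of the index terms of a
formula, subterms are included. Atoms are equations between index terms, and
strict or non-strict linear inequalities with rational coefficients over terms
$x(u)$, where $x\in X$ and $u$ is an index term.

\begin{defi}[Guarded clauses]
A {\em clause} is a formula $\E\vee\C$, where $\E$ is a disjunction of equations
between index terms and $\C$ is a Boolean combination of linear inequalities. It
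is {\em guarded} if $u=\nil$ is a disjunct of $\E$ for every term $u$, other than
a variable or $\nil$, which occurs in the clause as the argument of a field. It is
{\em convex} if $\C$ is a conjunction of linear inequalities.
\end{defi}

The guarded index-positive extended clauses in the assumptions of \cite{DHS16}
are guarded and convex in this sense.

\subsection{Component systems and topology}

An SFLHA $S$ has a finite set $Q$ of modes. Each $q\in Q$ has an invariant
$\Inv_q(i)$ and a flow condition $\flow_q(i)$. Both are conjunctions of convex
guarded clauses in the variable $i$; the flow condition uses the dotted fields
$\dot x$ in place of $x$, and only non-strict inequalities. This covers all
variants in \cite{DHS16}. A continuous sensor is a term $x(p(i))$. An intermittent
sensor is a further scalar field with derivative $0$. The clocks of a timed
topology and their bounds are scalar fields whose constraints are added to every
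mode.

An {\em index set} is a finite or countable set $I$ containing $\nil$. Its other
elements are called {\em components}. For every $I$, the description of $S$ also
determines the {\em initial states} and the {\em discrete steps}, i.e.\ the
(parallel) jumps and topology updates. Their syntax plays no role before
Section~\ref{sec:check}: until then they may be any set of states and any set of
pairs of states.

\begin{defi}[States, flows and runs] Let $I$ be an index set.
\begin{itemize}
\item A {\em state} on $I$ consists of modes $(q_i)_{i\in I}$ and functions
$p:I\to I$ and $x:I\to\mathbb R$ for $p\in P$, $x\in X$. It is {\em admissible}
if $\Inv_{q_i}(i)$ holds for all $i\in I$.
\item A {\em flow} of length $t\ge0$ is a family $(s_\tau)_{0\le\tau\le t}$ of
admissible states with the same modes and pointers, in which each $x(i)$ is
continuous on $[0,t]$ and differentiable on $(0,t)$, and $\flow_{q_i}(i)$ holds
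on $(0,t)$ for all $i\in I$.
\item A {\em run} is a finite or infinite sequence of admissible states which
begins with an initial state and proceeds by flows and discrete steps, with no
two flows in succession. It {\em visits} these states and all states of its flows.
\end{itemize}
\end{defi}

We write $S_I$ for the system on $I$. As in \cite[Section~8.1]{DHS16}, a statement
about $S$ refers to all index sets: $S$ has a property if every $S_I$ has it
(see also Remark~\ref{rem:sharp}).

\begin{ex}\label{ex:cars}
{\em We use a one-lane variant of the highway in \cite{DHS16}. Let
$\gap(i)=\pos(\front(i))-\pos(i)$, and let $[\C]$ stand for
$i=\nil\vee\front(i)=\nil\vee\C$. Mode $\mathsf{Appr}$ has invariant
$[\gap(i)\ge d]$ and flow condition $[\dot{\gap}(i)\le0]$. Mode $\mathsf{Rec}$
has invariant $[\gap(i)\le D]$ and flow condition $[\dot{\gap}(i)\ge0]$. Jumps
change only modes. An update may redirect $\front(i)$ to $\nil$ or to a car at
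least $d$ ahead of $i$. The initial states are given by
$\forall i\,[\gap(i)\ge d]$.}
\end{ex}

\section{Verification Tasks}
\label{sec:tasks}

The system $S_I$ satisfies $\Pe\to\Box\Ps$ if every run whose first state
satisfies $\Pe$ visits only states satisfying $\Ps$. An {\em entry state} is an
admissible state satisfying $\Pe$. A state is {\em globally mode reachable} (GMR)
if it is the last state of a flow, possibly of length $0$, that starts in an entry
state.

\begin{defi}[Exhaustive entry conditions \cite{DHS16}]\label{def:eec}
The property $\Pe\to\Box\Ps$ has {\em exhaustive entry conditions} if
\begin{itemize}
\item[(i)] every entry state is initial, and
\item[(ii)] every discrete step from an admissible state ends in a state
satisfying $\Pe$.
\end{itemize}
They are {\em GMR-exhaustive} if (i) holds and (ii) holds for steps from GMR states.
\end{defi}

Exhaustive entry conditions are GMR-exhaustive, so we work with the latter. Call
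a flow {\em bad} if it starts in an entry state and its last state violates $\Ps$.

\begin{lem}[One flow suffices]\label{lem:flow}
A property with GMR-exhaustive entry conditions fails in $S_I$ iff there is a bad
flow on $I$.
\end{lem}

\begin{pf}
By (i), a bad flow is a run, and it violates the property. Conversely, consider a
run starting in an entry state. We show by induction that all states it visits are
GMR. A discrete step of the run starts in a GMR state, so by (ii) it ends in an
entry state. A flow of the run comes first or follows a discrete step, so it starts
in an entry state, and all its states are GMR. Thus a visited state violating
$\Ps$ is the last state of a bad flow.
\end{pf}

\begin{ex}\label{ex:prop}
{\em In Example~\ref{ex:cars} take $\Pe=\forall i\,[\gap(i)\ge d]$ and
$\Ps=\forall i\,[\gap(i)\ge d_s]$. Flows preserve $\Pe$, by the invariant of
$\mathsf{Appr}$ and the flow condition of $\mathsf{Rec}$. So do the discrete
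steps. Hence the entry condition is GMR-exhaustive.}
\end{ex}

\section{Automated Reasoning}
\label{sec:reason}

\subsection{Real arithmetic}

The small model property needs no external result. For the complexity bounds we
use two:
\begin{itemize}
\item[(R1)] Satisfiability over $\mathbb R$ of a conjunction of strict and
non-strict linear inequalities is decidable in polynomial time \cite{Kha79}. For
Boolean combinations it is therefore in NP: guess the truth values of the atoms.
\item[(R2)] Given an existential formula over $\mathbb R$ of size $L$, with $v$
variables in all and polynomials of degree at most $2$, an equivalent
quantifier-free formula can be computed in time $L^{v^{O(1)}}$ \cite{Ren92}.
\end{itemize}

\subsection{Deleting components}

Let $s$ be a state on $I$ and $\nil\in J\subseteq I$. Let $r:I\to J$ fix the
elements of $J$ and send all others to $\nil$. The state $s|J$ on $J$ keeps the
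modes and scalar values of $s$, and has the pointers $j\mapsto r(p(j))$.

\begin{lem}[Deletion]\label{lem:cut}
Fix an assignment of the index variables to elements of $J$.
\begin{itemize}
\item[(1)] A quantifier-free formula whose index terms, evaluated in $s$, all lie
in $J$ has the same truth value in $s$ and in $s|J$.
\item[(2)] A guarded clause which is true in $s$ is true in $s|J$.
\end{itemize}
\end{lem}

\begin{pf}
Write $u^s$ for the value of the index term $u$ in $s$. By induction on $u$,
\begin{equation}\label{eq:r}
u^{s|J}=r(u^s)\quad\text{whenever $w^s\in J$ for all proper subterms $w$ of $u$.}
\end{equation}
This gives (1). For (2), consider the terms which occur in the clause $\E\vee\C$
as arguments of fields. Suppose that their values in $s$ all lie in $J$. By
\eqref{eq:r}, every term $x(u)$ then keeps its value and every true equation in
$\E$ stays true, so the clause stays true. Otherwise take a shortest argument $u$
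with $u^s\notin J$. Its proper subterms are arguments as well, so $u^{s|J}=\nil$
by \eqref{eq:r}. Since $u$ is neither a variable nor $\nil$, the equation
$u=\nil$ is a disjunct of $\E$.
\end{pf}

\section{Verification: Decidability and Complexity}
\label{sec:main}

Let $S$ be an SFLHA. We use the following assumptions on $\Pe\to\Box\Ps$.
\begin{description}
\item[Assumption A:] $\Pe$ is a conjunction of universally closed guarded clauses,
each with at most $k$ variables ($k\ge1$). $\Ps$ is a conjunction of sentences
$\forall\bar\imath\,\phi$, where each $\phi$ is quantifier-free and has at most
$N$ distinct index terms other than $\nil$.
\item[Assumption B:] The entry conditions are GMR-exhaustive.
\end{description}
We speak of the {\em convex case} if all clauses of $\Pe$ and all formulae $\phi$
are convex clauses. The hypotheses of \cite[Theorem~55]{DHS16} imply A and~B and
fall under the convex case.

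\subsection{A small model property}

\begin{thm}[Small model property]\label{thm:small}
Under Assumptions A and B, if the property fails in $S_I$, then it fails in $S_J$
for some $J\subseteq I$ with at most $N$ components. Hence $S$ satisfies the
property iff all systems $S_J$ with at most $N$ components do.
\end{thm}

\begin{pf}
By Lemma~\ref{lem:flow} there is a bad flow $(s_\tau)_{0\le\tau\le t}$ on $I$.
Choose a conjunct $\forall\bar\imath\,\phi$ of $\Ps$ and an assignment under which
$\phi$ is false in $s_t$. Let $J$ consist of $\nil$ and the values in $s_t$ of the
index terms of $\phi$.

Consider $(s_\tau|J)_{0\le\tau\le t}$. Its modes and pointers are constant, and
the functions $x(j)$, $j\in J$, are those of the given flow. Apply
Lemma~\ref{lem:cut}(2) at every time $\tau$ to the invariants and flow conditions,
regarding the $\dot x$ as further scalar fields, and at time $0$ to the clauses of
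$\Pe$. This shows that $(s_\tau|J)$ is a flow starting in an entry state. By
Lemma~\ref{lem:cut}(1), $\phi$ is false in $s_t|J$. So this flow is bad, and by
Lemma~\ref{lem:flow} the property fails in $S_J$.
\end{pf}

\subsection{Decidability, Complexity}

A {\em frame} $\sigma$ consists of a set $J=\{\nil,1,\dots,m\}$ with $m\le N$,
modes and pointers on $J$, a conjunct $\forall\bar\imath\,\phi$ of $\Ps$, and an
assignment in $J$ of the variables of $\phi$. A state with these modes and pointers
is just a vector $a\in\mathbb R^{X\times J}$. Expand the quantifiers of $\Pe$ over
$J$, and evaluate all index terms and index equations. Then $\Pe$ and $\phi$ become
Boolean combinations $\Pe(a)$ and $\phi(a)$ of linear inequalities. The invariants
become a conjunction $V(a)$ of linear inequalities, and the flow conditions a
system $A\dot a\le b$. Let $F_\sigma$ be the formula
\[
\Pe(a)\wedge V(a)\wedge V(a')\wedge\neg\phi(a')\wedge
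\big((t=0\wedge a'=a)\vee(t>0\wedge A(a'-a)\le tb)\big).
\]

\begin{lem}\label{lem:formula}
Under Assumptions A and B, the property fails in $S$ iff $F_\sigma$ is satisfiable
for some frame $\sigma$.
\end{lem}

\begin{pf}
By Theorem~\ref{thm:small} and Lemma~\ref{lem:flow}, the property fails iff there
is a bad flow with at most $N$ components. The endpoints and length of such a flow
satisfy some $F_\sigma$: for $t>0$, apply the mean value theorem to each row of $A$.
Conversely, let $a,a',t$ satisfy $F_\sigma$. If $t=0$, the state $a$ is a bad flow.
If $t>0$, the path $\tau\mapsto a+\frac{\tau}{t}(a'-a)$ satisfies $A\dot a\le b$
and stays in the convex set defined by $V$, so it is a bad flow.
\end{pf}

Let $n$ be the size of the input. As in \cite{DHS16}, membership in NP refers to
the existence of a counterexample, with $k$ regarded as a constant.

\begin{thm}[Decidability and complexity]\label{thm:dec}
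Under Assumptions A and B it is decidable whether $S$ satisfies the property.
Moreover:
\begin{itemize}
\item[(1)] For fixed $k$, deciding whether the property fails is in NP.
\item[(2)] In the convex case each frame can be tested in time
$(n(N+1)^k)^{O(1)}$, and the property can be decided in time
\[ \big(|Q|\,(N+1)^{|P|+1}\big)^{N+1}\cdot\big(n(N+1)^k\big)^{O(1)}. \]
For constant $|P|$ and $|Q|$ the problem is thus fixed parameter tractable in $N$
and $k$.
\end{itemize}
\end{thm}

\begin{pf}
A frame has size polynomial in $n$, there are at most
$n\,(|Q|(N+1)^{|P|+1})^{N+1}$ frames, and $F_\sigma$ can be written down in time
$n^{O(1)}(N+1)^k$. Decidability follows from Lemma~\ref{lem:formula} and (R1), and
for (1) we guess $\sigma$. In the convex case $\Pe(a)$ is a conjunction of linear
inequalities, and $\neg\phi(a')$ is a disjunction of at most $n$ of them. So
$F_\sigma$ is a disjunction of at most $2n$ systems of linear inequalities, and
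(R1) gives (2).
\end{pf}

\noindent\textbf{Parametric Verification.}
Now let some bounds and coefficients be real parameters, restricted by a (possibly
empty) conjunction $\Gamma$ of linear inequalities.

\begin{thm}[Parametric verification and synthesis]\label{thm:par}
Suppose that Assumptions A and B hold for all parameter values satisfying $\Gamma$.
Then Theorem~\ref{thm:small} holds for all these values with the same $N$, and:
\begin{itemize}
\item[(1)] If parameters occur neither as coefficients nor in flow conditions,
Theorem~\ref{thm:dec} holds for the question whether the property fails for some
values satisfying $\Gamma$.
\item[(2)] In general, this question is decidable in exponential time. A
quantifier-free formula which defines exactly the safe values satisfying $\Gamma$
can also be computed in exponential time.
\end{itemize}
\end{thm}

\begin{pf}
Neither $N$ nor the set of frames depends on the parameters. By
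Lemma~\ref{lem:formula}, the unsafe values are defined by
$\bigvee_\sigma\exists a,a',t\,(\Gamma\wedge F_\sigma)$. In case (1),
$\Gamma\wedge F_\sigma$ is linear in $a,a',t$ and the parameters together, so the
previous proof applies. In general it has degree at most $2$, polynomially many
variables and size at most $2^{n^{O(1)}}$. Apply (R2) to each of the
$2^{n^{O(1)}}$ disjuncts. For the decision problem, quantify the parameters too.
For synthesis, leave them free, negate the result and conjoin $\Gamma$.
\end{pf}

\begin{ex}
{\em In Example~\ref{ex:prop} the relevant index terms are $i$ and $\front(i)$, so
two cars suffice. Every $F_\sigma$ forces a final gap $g$ with $d\le g<d_s$. If
$d<d_s$, two cars at distance $d$ in mode $\mathsf{Appr}$ give a solution with
$t=0$. The synthesized constraint is $d_s\le d$.}
\end{ex}

\begin{rem}\label{rem:sharp}
{\em Take one mode, no fields and no discrete steps, and let all states be initial.
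The following guarded clauses say that there are at most $m$ components, and that
a graph $H$ cannot be properly colored with the components as colors:
\[
\Le_m:\ \forall i_0\dots i_m\Big(\bigvee_v i_v=\nil\vee\bigvee_{v<w}i_v=i_w\Big),
\qquad
\chi_H:\ \forall\bar\imath\Big(\bigvee_v i_v=\nil\vee\bigvee_{vw\in E(H)}i_v=i_w\Big).
\]
\begin{itemize}
\item A violation of $\mathsf{true}\to\Box\Le_{N-1}$ needs $N$ components, so the
bound in Theorem~\ref{thm:small} is optimal.
\item $\Le_1\to\Box\Le_0$ holds vacuously on infinite index sets and fails with one
component. So the small model {\em equivalence}, here and in \cite{DHS16}, depends
on the convention that all index sets are considered. The first sentence of
Theorem~\ref{thm:small} holds for each fixed $I$.
\item $\chi_H\to\Box\Le_2$ fails iff $H$ is not 3-colorable. So $k$ must be bounded
in Theorem~\ref{thm:dec}(1), unless NP $=$ coNP.
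\item $\Le_3\to\Box\chi_H$ fails iff $H$ is 3-colorable. So the problem in
Theorem~\ref{thm:dec}(1) is NP-complete for $k\ge4$. The polynomial subproblems of
\cite[Theorem~58]{DHS16} fix only the modes and which pointers are $\nil$. Unless
P $=$ NP, this is not enough when $N$ is unbounded, which is why our frames also
fix the equalities between indices.
\end{itemize}}
\end{rem}

\subsection{Checking exhaustive entry conditions}
\label{sec:check}

The proof of the main results is complete. We add that Lemma~\ref{lem:cut} also
allows us to test Assumption~B (cf.\ \cite[Theorem~57]{DHS16}), and to check
invariance when that assumption fails. For this we need the syntax of the discrete
steps.

The {\em record} of $i$ in a state consists of its mode and the values of all fields
at $i$. Each of the finitely many kinds of discrete step is given by a formula
$R(i,\rho)$: the pair $(s,s')$ is a step if $R(i,\rho_i)$ holds in $s$ for all
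$i\in I$, where $\rho_i$ is the record of $i$ in $s'$. As in the tests of
\cite[Theorem~23]{DHS16}, $s'$ need not be admissible. For jumps, $R$ says that $i$
keeps its record or takes an enabled mode switch. For a topology update, $R$
consists of the update rules for $i$ and equations for the unchanged entries. We
allow $R$ to test modes and to name indices chosen for the step, such as the car
being updated. Mode tests and real variables do not affect Lemma~\ref{lem:cut}.

\begin{description}
\item[Assumption C:] The initial states are defined by universal sentences, which
may test modes. For each $R$:
\begin{itemize}
\item[(a)] in every state on a finite index set, each $i$ has a record $\rho$ with
$R(i,\rho)$;
\item[(b)] $R=\exists\bar u\,R_0$ with index variables $\bar u$, where $R_0$ is
built by $\wedge$ and $\vee$ from quantifier-free formulae and from formulae
$\forall\bar v\,\gamma$ with $\gamma$ a guarded clause and $|\bar v|\le k$.
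\end{itemize}
\end{description}
Jumps always satisfy (a) and (b), and \cite{DHS16} requires (a) of all update rules.
Condition (b) is our reading of Assumption~3 of that paper, whose proofs use that
the instantiated rules are ground or guarded after Skolemization.

\begin{thm}\label{thm:check}
Under Assumptions A and C, and for fixed $k$, the following are in NP:
\begin{itemize}
\item[(1)] deciding that the entry conditions are not exhaustive, resp.\ not
GMR-exhaustive;
\item[(2)] if $\Ps$ also consists of guarded clauses with at most $k$ variables,
deciding that it is not preserved by some flow or some discrete step from an
admissible state. The flows may be restricted to those from entry states, and the
steps to those from GMR states.
\end{itemize}
\end{thm}

\begin{pf}
In each case a witness is a flow, possibly of length $0$, whose endpoints satisfy
given guarded clauses, followed by at most one step $(s,s')$, such that the last
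state falsifies an instance $\phi$ of a given universal sentence. If there is no
step, we shrink the witness as in Theorem~\ref{thm:small}.

Otherwise let $J_0$ consist of $\nil$, the indices named in the step, and the values
in $s'$ of the index terms of $\phi$. (If a jump has to contain a mode switch, add
one switching component.) For each $i\in J_0$ choose values of $\bar u$ which
witness $R(i,\rho_i)$. Obtain $J$ from $J_0$ by adding, for each $i\in J_0$, these
values, the pointer entries of $\rho_i$, and the values in $s$ of the index terms in
the quantifier-free constituents of $R_0$. The size of $J$ is polynomial in $n$.
By Lemma~\ref{lem:cut}, the restriction of the flow to $J$ still has the required
properties, and $R(i,\rho_i)$ holds in $s|J$ for all $i\in J_0$. Give each
$i\in J_0$ the record $\rho_i$, and each $i\in J\setminus J_0$ a record provided by
(a) in $s|J$. This defines a step from $s|J$. Its result falsifies $\phi$, because
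evaluating $\phi$ reads only records of elements of $J_0$.

It remains to guess $J$, the modes and pointers before and after the step, the named
indices, the values of $\bar u$ for each $i\in J$, and the instance $\phi$. Expanding
the universal quantifiers and describing the flow as in $F_\sigma$ gives a linear
formula of polynomial size, to which (R1) applies.
\end{pf}

\section{Conclusions}
\label{sec:concl}

\subsection{Summary of results}

The small model property for SFLHA rests on two facts. Exhaustive entry conditions
reduce every counterexample to one flow, and guarded clauses survive the deletion of
components. Together they give the optimal bound $N$, whatever the form of the jumps
and topology updates. The NP bound, fixed parameter tractability and the exponential
bounds for parametric systems all come from the formulae $F_\sigma$.

\subsection{Plans for further work}

Like the main theorem of \cite{DHS16}, ours concerns entry conditions given by
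guarded clauses. We have not treated the alternative forms mentioned in
\cite[Remark~61]{DHS16}. They can express that $\front(i)=\nil$ only if no car is
ahead of $i$, and deletion does not preserve this. It would be interesting to know
when the lost pointers can instead be redirected to remaining components without
violating the invariants and flow conditions.

\end{document}
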